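\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bt}{\bullet}
\newcommand{\dd}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\tC}{\widetilde{\mathsf{C}}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Sym}{\mathrm{Sym}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Cellular AKSZ theories}
\author{Claude}
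\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct cellular versions of AKSZ theories, among them $BF+B^3$ theory and Chern--Simons theory, on closed oriented manifolds of dimension at least three. The cellular actions have local, rational structure constants, solve the quantum master equation to all loop orders, and are compatible with subdivisions. For $BF$ theory they are equivalent to the actions of Cattaneo, Mnev and Reshetikhin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we construct finite-dimensional models of AKSZ topological field theories \cite{AKSZ} on a closed manifold with a cellular decomposition. The fields are cellular cochains and chains. The action solves the Batalin--Vilkovisky (BV) quantum master equation exactly, and one passes to a coarser decomposition by a fiber BV integral.

For $BF$ theory such models are due to Mnev \cite{Mnev} and, on arbitrary regular CW complexes, to Cattaneo, Mnev and Reshetikhin \cite[Theorem 8.6]{CMR}. Their induction over cells uses that the action is linear in $B$: a Feynman graph then has at most one loop and fits inside one closed cell. The first open question of \cite{CMR} asks for more general AKSZ targets, and in particular for $BF+B^3$ and Chern--Simons theories. We answer it for formal targets and closed manifolds of dimension $n\geq 3$, assuming unimodularity when $n$ is even.

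The construction has three ingredients. First, the renormalization of all Feynman graphs at once is encoded as an augmentation of a free differential graded algebra. A degree count in the graph complex shows that there are no obstructions beyond one loop. Second, we choose a propagator along which a piecewise-linear ``time'' function increases. This confines the one-loop obstruction to small balls, where it vanishes, and it also fixes the one-loop ambiguity. Third, we choose the propagator to respect the face order of the cellular decomposition. This makes the action local.

Several earlier ideas enter. On smooth manifolds the continuum theories are defined by configuration space integrals \cite{AS,Kon,KT,CM}. Algebras of decorated graphs whose differential cuts and contracts edges appear in \cite{CW,Idrissi}, and obstruction theory in graph complexes is used in \cite{FW,Wil2}. We treat renormalization as extension across diagonals, following Epstein and Glaser \cite{EG}, and we write the master equation in Costello's form \cite{Costello}. Our propagators are modelled on the gradient flow propagators of Fukaya \cite{Fukaya}.

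Apart from \cite{CMR}, the closest results are the following. Alekseev and Mnev \cite{AM} constructed a simplicial Chern--Simons theory in dimension one. Johnson-Freyd \cite{JF1} built quasilocal \emph{classical} AKSZ theories on differential forms by obstruction theory and posed the problem of quantizing them; in \cite{JF2} he showed that the required all-genus structure does not exist on the line. Naef and Willwacher \cite{NW} recently obtained an all-genus homotopy Frobenius structure on the rational \emph{cohomology} of a parallelized smooth manifold. What is new here is an all-loop solution that is local on a given finite cell complex. It needs neither a smooth structure nor a framing.

\subsection{Main results}\label{sec:main}
Let $M$ be a closed connected oriented piecewise-linear (PL) manifold of dimension $n\geq3$, and $X$ a regular cellular decomposition of $M$. We write $e\leq f$ if the cell $e$ lies in the closure of $f$. Our $\hbar$ is the $-i\hbar$ of \cite{CMR}.

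\begin{enumerate}[I.]
\item \textbf{Cellular action} (Theorem \ref{thm:main}, Proposition \ref{prop:local}). Let $V$ be a finite-dimensional graded vector space. Let $\Theta(A,B)$ be a formal function of degree $n$ on $V\oplus V^*[n-1]$ which is at least cubic and satisfies $\{\Theta,\Theta\}=0$. For even $n$ assume also that $\langle\frac{\dd}{\dd B},\frac{\dd}{\dd A}\rangle\Theta=0$. On the space of fields $\F_X=C^\bt(X)\otimes V\oplus C_\bt(X)\otimes V^*[-1]$ we construct a solution of the quantum master equation of the form
\begin{equation}\label{S}
S_X=\langle B,dA\rangle+\sum_{\Gamma}\frac{\hbar^{\mathrm{loops}(\Gamma)}}{|\mathrm{Aut}\,\Gamma|}\sum_{\mathbf e}C_{\Gamma,\mathbf e}\,\Theta_\Gamma(\mathbf e).
\end{equation}
Here $\Gamma$ runs over connected directed graphs with legs, and $\mathbf e$ over labellings of the legs by cells. To form $\Theta_\Gamma(\mathbf e)$, put $\Theta$ at each vertex, contract a $B$ at the source of each edge with an $A$ at its target, and put the fields $A_e$ on incoming and $B_e$ on outgoing legs. The structure constants $C_{\Gamma,\mathbf e}$ are rational and independent of the target. They obey the following \emph{placement rule}.
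\begin{quote}
$C_{\Gamma,\mathbf e}=0$ unless the vertices of $\Gamma$ can also be labelled by cells in such a way that labels do not decrease along any edge or leg.
\end{quote}
They can be chosen for all $X$ simultaneously so as to depend only on the combinatorics of $X$ near $\mathbf e$.

\item \textbf{Uniqueness and subdivisions} (Theorems \ref{thm:int}, \ref{thm:subdiv}). Up to canonical transformations, $S_X$ depends only on a renormalization class $q$, which is attached to $M$ and not to $X$. The BV pushforward along a cellular aggregation $Y\to X$ takes $S_Y$ to an action equivalent to $S_X$. We single out \emph{normalized} classes $q$. For $n\geq4$ there is exactly one, so the partition function is a PL invariant. For $n=3$ and a target with coordinates of positive degree, as in $BF+B^3$ theory, the choice of a normalized class affects only the additive constant in the action.

\item \textbf{$BF$ theory} (Proposition \ref{prop:BF}). For the $BF$ target and normalized $q$, the action $S_X$ is equivalent to that of \cite[Theorem 8.6]{CMR}.

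\item \textbf{Chern--Simons theory} (Theorem \ref{thm:CS}). Part I covers all quadratic Lie algebras of split signature. For an arbitrary quadratic Lie algebra $\g$ we construct a theory on the $\g$-valued cochains of a single triangulation, with a local BV Laplacian which is non-degenerate on cohomology. The statements of II hold for it as well.
\end{enumerate}

\subsection{Open questions/What is not proved here}
\begin{enumerate}
\item We do not treat cobordisms, gluing or local systems, which \cite{CMR} does for $BF$ theory. The degree count also fails for $n=2$.
\item For $n=3$ we do not select a preferred additive constant, and we do not compare our partition function with the invariants of \cite{AS,Kon,KT}.
\item For a general target the placement rule lets the range of a term grow linearly with its number of vertices. We do not know whether a uniform bound is possible.
\end{enumerate}

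\subsection{Plan of the paper}
Section \ref{sec:rem} collects background. Sections \ref{sec:prop} and \ref{sec:int} solve the renormalization problem, with no reference to a target or to $X$. Section \ref{sec:feyn} gives the Feynman rules. Sections \ref{sec:split} and \ref{sec:CS} construct the cellular theories.

\section{Reminder: forms, graph complexes, cellular $BF$ theory}\label{sec:rem}

\subsection{Forms}
We work over $\Q$; targets over larger fields are handled by extension of scalars. All signs follow the Koszul rule. We realize $M$ as a rational polyhedron and use only rational triangulations.\footnote{This loses nothing. Given a PL homeomorphism of two simplicial complexes, make it simplicial on subdivisions and move the new vertices to nearby rational points of the same open simplices. The result is a nearby rational PL homeomorphism with the same incidences between simplices.} A \emph{cellular decomposition} is a regular CW complex whose barycentric subdivision triangulates $M$.

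Let $\Omega$ be the sheaf of forms on $M$ which are locally polynomial, with rational coefficients, on the simplices of some triangulation \cite{BG}. By \emph{forms on $M^k$} we always mean sections of the algebraic external tensor power $\Omega^{\boxtimes k}$. It is a bounded resolution of $\Q$ admitting partitions of unity, and $\Omega_c(U^k)=\Omega_c(U)^{\otimes k}$ for open $U\subset M$. We use the K\"unneth formula, base change and exactness of compactly supported sections for such sheaves without comment \cite{Bredon}.

Let $\Omega_m$ be the algebra of polynomial forms on the $m$-simplex, so that $\Omega_1=\Q[\tau,d\tau]$. \emph{Families} are objects defined over $\Omega_m$, and \emph{homotopies} are families over $\Omega_1$. We need two standard facts \cite{BG,Hinich}.
\begin{itemize}
\item For a complex $E$, the cocycles of degree $j$ in $\Omega_\bt\otimes E$ form a simplicial vector space with $\pi_i=H^{j-i}(E)$.
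\item Call an extension $A\subset A'$ of $\mathbb Z$-graded commutative dg algebras \emph{semifree} if it adjoins a well-ordered set of free generators, the differential of each involving only $A$ and earlier generators. Such an extension has the lifting property against surjective quasi-isomorphisms. In particular, $\mathrm{Hom}(A',\Omega_\bt)\to\mathrm{Hom}(A,\Omega_\bt)$ is a Kan fibration.
\end{itemize}

\subsection{Graph complexes}
Take symbols $s_i$ of degree $-n$ and $p_{ij}$ of degree $n-1$. We encode a directed graph on the vertices $1,\dots,k$ by the monomial $s_1\cdots s_k\prod_{i\to j}p_{ij}$, modulo relabelling. Multiple edges and tadpoles $p_{ii}$ are allowed. A connected graph with $k$ vertices and $g$ loops has degree
\begin{equation}\label{deg}
(n-1)(g-1)-k.
\end{equation}
For $i\neq j$, the \emph{contraction} $c_{ij}$ is $\frac{\dd}{\dd p_{ij}}\frac{\dd}{\dd s_i}$ followed by renaming $i$ as $j$. It has degree $1$, and contractions of distinct edges anticommute. The involution $\theta:p_{ij}\mapsto(-1)^np_{ji}$ commutes with $\sum c_{ij}$.

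The two contractions of a pair of edges $p_{ij}p_{ji}$ cancel. For even $n$ one also has $p_{ij}^2=0$, so graphs without tadpoles span a direct summand. \emph{For even $n$ we keep only this summand, here and in all graph spaces below.}

For $g\geq1$, let $\GC^g$ be spanned by connected graphs with $g$ loops. Its differential is the sum of contractions of the edges having no univalent end. Let $W_k$ be the \emph{wheel} with edges $p_{12}p_{23}\cdots p_{k1}$. Computing the signs of a rotation and a reflection gives $W_k=0$ for even $k$, and $\theta W_k=(-1)^{n+(k-1)/2}W_k$ for odd $k$. The next lemma is due to Kontsevich and Willwacher \cite[Proposition 3.4, Appendix K]{Wil1}. We recall the argument, since conventions vary.

\begin{lemma}\label{lem:GC}
For $g\geq2$, the cohomology of $\GC^g$ is concentrated in graphs with at most $2g-2$ vertices. The cohomology of $\GC^1$ has as a basis the wheels $W_k$ with $k\geq3$, $k\equiv 2n+1 \bmod 4$.
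\end{lemma}

\begin{proof}
We compute with tadpoles allowed and pass to the summand at the end. The differential preserves the number $u$ of univalent vertices. Consider the operator which inserts a new edge between the edge of a univalent vertex and the rest of the graph, summed over univalent vertices. Its anticommutator with the differential is $u$. So only $u=0$ contributes.

Write an edge as $a+b$, where $a$ is $\theta$-invariant and $b$ is anti-invariant. Strings of edges of length $\geq0$ then form the free associative algebra on odd letters $a,b$, with differential $a\mapsto1$, $b\mapsto0$. It is acyclic. Hence strings of length $\geq1$ have cohomology only in length $1$.

For $g\geq2$, filter by the number of vertices of valence $\geq3$. The graded pieces are coinvariants of tensor products of complexes of strings of length $\geq1$. Their cohomology thus involves only graphs with all valences $\geq3$, and these have at most $2g-2$ vertices.

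For $g=1$ the graphs are polygons, and the number of letters $b$ is preserved. If it is positive, these letters cut the polygon into strings in $a$ of length $\geq0$, and the complex is acyclic. There remain the polygons $a^k$. They are non-zero exactly for $k\equiv2n+1\bmod4$, and $W_k$ projects to $a^k$.
\end{proof}

\subsection{Cellular $BF$ theory}\label{sec:CMR}
Let $\g$ be a unimodular Lie algebra and $V=\g[1]$. Theorem 8.6 of \cite{CMR} gives an action $\sum_e\bar S_e$ on $\F_X$. The block $\bar S_e$ is a linear combination of binary trees with root $B_e$ and of $\hbar$ times one-loop graphs, all leaves carrying fields $A_f$ with $f\leq e$. The action has the following properties.
\begin{enumerate}[(a)]
\item It equals $\langle B,dA\rangle$ up to terms which are at least cubic, or at least quadratic and proportional to $\hbar$.
\item For a vertex $v$, one has $\bar S_v=\frac12\langle B_v,[A_v,A_v]\rangle$.
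\item For every subcomplex $Y\subset X$, the sum $\sum_{e\subset Y}\bar S_e$ solves the quantum master equation on $\F_Y$.
\end{enumerate}
By \cite[Lemma 8.7]{CMR}, any two such actions are related by a canonical transformation.

\section{Propagators and renormalized integrals}\label{sec:prop}

\subsection{Propagators}
Let $D\subset M^2$ be the diagonal. Consider pairs $(K,P)$, where $K$ is a form on $M^2$ and $P$ is a form of degree one less on $M^2\setminus D$. With the differential $(dK,K-dP)$ they compute $H^\bt(M^2,M^2\setminus D)$. By the Thom isomorphism, $(K,P)\mapsto\int_xK(x,y)$ identifies this with $H^{\bt-n}(M)$.

\begin{definition}
A \emph{propagator} is a cocycle $(K,P)$ of degree $n$ with $\int_xK=1$. We denote it simply by $P$. A pair \emph{avoids} a closed set $F\subset M^2$ if the germs of $K$ vanish on $F$ and those of $P$ vanish on $F\setminus D$.
\end{definition}

For a propagator, $K$ represents the class of the diagonal, so $\int_yK=(-1)^n$. If $R\in\Omega^{n-1}(M^2)$, then $(K+dR,P+R)$ is again a propagator. In particular, we may cut off $P$ to any neighborhood of $D$.

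\begin{lemma}\label{lem:flow}
Let $F\subset M^2$ be closed. Let $\phi_t$, $t\geq0$, be a continuous family of self-maps of $M$ with $\phi_0=\mathrm{id}$, such that
\begin{equation}\label{push}
(x,\phi_ty)\in F\setminus D\qquad\text{for all }(x,y)\in F,\ t>0.
\end{equation}
For open $U\subset M$, consider the pairs which avoid $F$ and have compact support in $U$ in the variable $y$. Then $\int_xK$ is a surjective quasi-isomorphism from this complex to $\Omega_c(U)[-n]$. In particular, families of propagators avoiding $F$ form a contractible Kan complex.
\end{lemma}

\begin{proof}
Let $T$ be open in $F$. Applying $\phi_t$ to $y$, for a small positive time depending continuously on $(x,y)$, shows that $T\setminus D\subset T$ is a homotopy equivalence. So the complex of sheaves formed by pairs of germs along $F$ is acyclic. Therefore the pairs avoiding $F$ are locally quasi-isomorphic to all pairs, and the Thom isomorphism applies.

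By \eqref{push}, $(\phi_ty,y)\notin F$ for $t>0$. So the open set $M^2\setminus F$ meets each $M\times\{y\}$, and surjectivity follows by a partition of unity. The last statement holds because $H^{-i}(M)=0$ for $i>0$.
\end{proof}

\subsection{The algebra of decorated graphs}
Fix a propagator $P$. A \emph{decorated graph} is a graph on $k$ vertices multiplied by a form on $M^k$, modulo relabelling. Disjoint union makes their span a commutative algebra. Its differential is
$$d=d_0-(-1)^n\sum_{i\neq j}c_{ij}.$$
Here $d_0$ is the derivation extending the de Rham differential by $d_0s_i=0$ and $d_0p_{ij}=K_{ij}:=K(x_i,x_j)$; we say that it \emph{cuts} edges. The contraction $c_{ij}$ now also restricts the form to $x_i=x_j$. Let $\G=\G_P$ be the quotient by two kinds of relations:
\begin{enumerate}
\item[(R1)] an edge $p_{ij}$ may be replaced by the form $P_{ij}$ if the decoration vanishes near $\{x_i=x_j\}$;
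\item[(R2)] an isolated vertex $s\,a$ equals the number $\int_Ma$.
\end{enumerate}
The differential respects (R1), because $dP=K$ and because $c_{ij}$ and $c_{ji}$ kill such a decoration. It respects (R2) by Stokes' theorem. For open $U\subset M$, define $\G(U)$ in the same way, using decorations in $\Omega_c(U^k)$.

\begin{definition}
A \emph{renormalized integral} for $P$ is a map of dg algebras $w:\G_P\to\Q$.
\end{definition}

Thus $w$ extends the integrals $\int_{M^k}\alpha\prod P_{ij}$ to decorations $\alpha$ which do not vanish near the diagonals.

For a connected graph $\Gamma$ with $k$ vertices, let $C_\Gamma(U)$ be the complex of decorations of $\Gamma$ by germs of forms along the small diagonal $U\subset U^k$, with compact support, modulo automorphisms of $\Gamma$. These germs are sections of $\Omega^{\otimes k}$, and multiplication $\Omega^{\otimes k}\to\Omega$ is a quasi-isomorphism.

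\begin{lemma}\label{lem:free}\leavevmode
\begin{enumerate}[(a)]
\item A decorated graph is zero in $\G$ if its germ at each $x\in M^k$ becomes zero on replacing $p_{ij}$ by $P_{ij}$ for all $i,j$ with $x_i\neq x_j$.
\item The algebra $\G(U)$ is freely generated by lifts of the spaces $C_\Gamma(U)$, for connected $\Gamma$ with at least one edge. Two lifts of a germ differ by products of connected graphs with fewer edges and, in total, no more loops. Up to such products, $d$ acts on generators as the de Rham differential.
\item If a vertex is univalent and the decoration does not involve its variable, then the terms of $d$ which cut and contract its edge cancel.
\end{enumerate}
In particular, $\Q\subset\G(U')\subset\G(U)$ are semifree extensions for $U'\subset U$. The same holds in families.
\end{lemma}

\begin{proof}
By partitions of unity, the relations (R1) on $k$ vertices are the compactly supported sections of a sheaf of ideals in $\Omega^{\boxtimes k}[p_{ij}]$. The quotient sheaf has stalk $\Omega^{\boxtimes k}_x[p_{ij}:x_i=x_j]$ at $x$. This gives (a).

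Filter the quotient by the number of edges. The associated graded is the sum, over graphs $\Gamma$, of the restrictions of $\Omega^{\boxtimes k}$ to the set where $x_i=x_j$ for all edges of $\Gamma$. This set is the product of the small diagonals of the components of $\Gamma$. By the K\"unneth formula, before imposing (R2) the associated graded algebra is $\Sym\bigoplus_\Gamma C_\Gamma(U)$, the sum running over connected graphs. Relation (R2) removes the generators without edges. Next, on a connected graph, a decoration vanishing near the small diagonal is a sum of decorations each vanishing near $\{x_i=x_j\}$ for some edge, and (R1) deletes that edge. This gives (b).

Part (c) follows from (R2) and the identities $\int_xK=1$, $\int_yK=(-1)^n$.
\end{proof}

Families of pairs $(P,w)$ form a simplicial set. We denote its set of components by $\cQ(M)$ and call the elements \emph{renormalization classes}. By Lemma \ref{lem:free} and the lifting property, forgetting $w$ is a Kan fibration. By Lemma \ref{lem:flow} with $F=\varnothing$, its base is contractible. So $\cQ(M)$ may equally be computed with one fixed $P$, or with the propagators avoiding a set $F$ as in Lemma \ref{lem:flow}. We define $\cQ_1(M)$ in the same way from the subalgebra generated by connected graphs with at most one loop.

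For $R\in\Omega^{n-1}(M^2)$, the substitution $p_{ij}\mapsto p_{ij}+R_{ij}$ is an isomorphism of dg algebras $T_R:\G_{P+R}\to\G_P$ preserving each $\G(U)$. The family $\tau R$ shows that $(P,w)$ and $(P+R,wT_R)$ have the same class.

\section{Renormalized integrals: existence and uniqueness}\label{sec:int}

\subsection{The obstruction complexes}
We construct $w$ in \emph{stages}: first on trees with $k=2,3,\dots$ vertices, then on connected graphs with $g=1,2,\dots$ loops. Suppose $w$ is known on all stages before a given one, and replace the earlier generators by their values. By Lemma \ref{lem:free}(b), the constants and the generators of the given stage over $U$ span a complex $\tC(U)$. Put $\C(U)=\tC(U)/\Q$. For open $U'\subset U$ and $Y=U\setminus U'$, put $\C(Y)=\C(U)/\C(U')$.

Extending $w$ over the stage means choosing a chain map $\tC(M)\to\Q$ which fixes $1$. A chain map to $\Q$ defined on a subcomplex $E\subset\tC(U)$ extends if and only if it kills the image of $H^{-1}(\tC(U)/E)$ in $H^0(E)$.

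If the difference of two extensions $w,w'$ vanishes on $H^0(\C(M))$, it has the form $\xi d$, and $w+\tau\,\xi d+d\tau\,\xi$ is a homotopy between them. Together with the Kan property this shows: if $H^0(\C(M))=0$, then any homotopy on the earlier stages extends over the given stage with prescribed ends. The same applies over $U$.

Let $\W(U)$ be the complex of wheels of length $\geq2$ decorated by germs, with the de Rham and contraction differentials. Define $\W(Y)$ as a quotient, as before, and let $\W^+$ be the $\theta$-invariant part. Cutting an edge of a wheel leaves a tree, so $\W(U)$ is a subcomplex of the one-loop complex $\C(U)$.

\begin{proposition}\label{prop:coh}\leavevmode
\begin{enumerate}[(i)]
\item For trees with $k$ vertices, $H^m(\C(Y))=0$ for $m>1-k$. For $k=2$, every class of degree $-1$ lifts to a cocycle of $\tC(U)$.
\item For $g=1$, the map $\W^+(Y)\to\C(Y)$ is a quasi-isomorphism. If $H^p_c(Y)=0$ for $p\geq2$, then $H^m(\W(Y))=0$ for $m\geq-1$.
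\item For $g\geq2$, one has $H^{-1}(\C(Y))=0$. If $n\geq4$ or $H^0_c(Y)=0$, then also $H^0(\C(Y))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The cohomology is a sum of copies of $H^p_c(Y)$, $p\leq n$, placed in degree $p-n+1-k$. For $k=2$, a class of degree $-1$ is represented by $s_1s_2p_{12}\,a(x_2)$ with $a\in\Omega^n_c(U)$. By (R1) this element lies in $\tC(U)$, and by Lemma \ref{lem:free}(c) it is closed.

(ii), (iii) Filter $\C(Y)$ by the number of vertices. The filtration is exhaustive and bounded below, and $E_1=H^\bt_c(Y)\otimes\GC^g$.

To compute $d_1$, represent $[a]\otimes\Gamma$ by the graph $\Gamma$ decorated with $a(x_v)$, where $a\in\Omega_c(U)$, $da\in\Omega_c(U')$, and $v$ is a vertex on a cycle of $\Gamma$. This element belongs to $\C(U)$. Indeed, cutting off the other variables changes it by graphs with fewer edges, whose $g$-loop component, if there is one, still contains $v$; now use induction. The same applies to $da$ and $U'$.

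The terms of $d$ which keep $g$ loops and lose exactly one vertex are the contractions, and the cuts at univalent vertices. By Lemma \ref{lem:free}(c), $d_1$ is therefore the differential of $\GC^g$, up to sign. Hence
$$E_2=H^\bt_c(Y)\otimes H^\bt(\GC^g).$$
For $g\geq2$, Lemma \ref{lem:GC} and \eqref{deg} place $H^\bt(\GC^g)$ in degrees $\geq(n-3)(g-1)$. This proves (iii).

The first page for $\W(Y)$ is the sum of the spaces $H^p_c(Y)\otimes W_k$, of degree $p-k$, over odd $k\geq3$. Its $\theta$-invariant part is given by $k\equiv2n+1\bmod4$. With Lemma \ref{lem:GC} this proves (ii).
\end{proof}

\subsection{The one-loop normalization}

\begin{definition}
Let $L$ be a triangulation of $M$. A \emph{clock} on $L$ is a pair $(h,Z)$. Here $h:M\to\mathbb R$ is linear on simplices and non-constant on every edge. The set $Z$ is a compact subpolyhedron containing the vertices of $L$ in its interior, with $H^p(Z)=0$ for $p\geq2$. We put
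$$F(h,Z)=\{(x,y):x\notin\mathrm{int}\,Z,\ h(x)\geq h(y)\}.$$
\end{definition}

Let $\phi^h_t$ multiply the barycentric coordinate of each vertex $v$ by $e^{-th(v)}$ and rescale the sum to $1$. This flow fixes the vertices and strictly decreases $h$ elsewhere. So \eqref{push} holds for $F(h,Z)$.

Let $P$ avoid $F(h,Z)$, and place the vertices of a wheel in $M\setminus Z$. A non-zero germ of $P_{ij}$ or $K_{ij}$ forces $h(x_i)<h(x_j)$, whereas the increments of $h$ around the wheel add up to zero. By Lemma \ref{lem:free}(a), a wheel with decoration supported in $(M\setminus Z)^k$ therefore depends only on the germ of the decoration along the small diagonal, and all its cuts vanish. We obtain a chain map
\begin{equation}\label{wheels}
\W(M\setminus Z)\to\G_P.
\end{equation}
By Proposition \ref{prop:coh}(ii) for $Y=Z$, we have $H^0(\W(M\setminus Z))=H^0(\W(M))$. Composing \eqref{wheels} with $w$ thus gives a linear functional $c(q)$ on $H^0(\W(M))$. Since \eqref{wheels} exists in families, $c(q)$ depends only on the clock and on the class $q\in\cQ_1(M)$ of $(P,w)$.

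\begin{lemma}\label{lem:clock}
The functional $c(q)$ does not depend on the clock.
\end{lemma}

\begin{proof}
If $Z\subset Z'$, a propagator avoiding $F(h,Z)$ also avoids $F(h,Z')$. Every $Z$ contains small closed stars of the vertices, so $c(q)$ depends only on $(L,h)$. It does not change when $L$ is replaced by a subdivision on whose edges $h$ is still non-constant, and for a given subdivision a generic $h$ has this property. Any two triangulations have a common subdivision. So it remains to compare two functions $h,h'$ on the same $L$.

Passing through a generic third function, we may assume that $(h,h')$ has rank two on every $2$-simplex $\sigma$. Choose a vector $\xi_\sigma$ parallel to $\sigma$ which decreases both functions. In barycentric coordinates $\lambda_v$, the vector field $\sum_\sigma(\prod_{v\in\sigma}\lambda_v)\,\xi_\sigma$ is tangent to all simplices. Its flow fixes the $1$-skeleton and strictly decreases both $h$ and $h'$ elsewhere. Let $Z$ be a regular neighborhood of the $1$-skeleton. By Lemma \ref{lem:flow}, some propagator avoids $F(h,Z)\cup F(h',Z)$. It computes both functionals.
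\end{proof}

We call a class in $\cQ_1(M)$ or $\cQ(M)$ \emph{normalized} if its functional $c$ vanishes.

\begin{theorem}\label{thm:int}\leavevmode
\begin{enumerate}[(i)]
\item There is exactly one normalized class in $\cQ_1(M)$.
\item Normalized classes in $\cQ(M)$ exist. For $n\geq4$ there is only one.
\item Let $n=3$ and $x_0\in M$. Any two normalized classes have representatives $(P,w)$, $(P,w')$ which agree on $\G(M\setminus x_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a clock and a propagator $P$ avoiding $F(h,Z)$. By Proposition \ref{prop:coh}(i), $w$ exists on trees and is unique there up to homotopy.

At one loop, \eqref{wheels} gives a subcomplex $\Q\oplus\W^+(M\setminus Z)$ of $\tC(M)$. By Proposition \ref{prop:coh}(ii), the quotient is quasi-isomorphic to $\W^+(Z)$ and has $H^{-1}=0$. So there is an extension of $w$ which vanishes on $\W^+(M\setminus Z)$. Since $H^0(\W^+(M))=H^0(\C(M))$, its class $q$ is the only class in $\cQ_1(M)$ whose functional vanishes on $H^0(\W^+(M))$.

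We must show that $c(q)$ also vanishes on the anti-invariant part. Put $P^t(x,y)=(-1)^nP(y,x)$. Then $\theta$ is an isomorphism $\G_{P^t}\to\G_P$; let $q^t$ be the class of $(P^t,w\theta)$. Let $Z'$ be a regular neighborhood of $Z$. We may take $P$ supported so close to $D$ that $P^t$ avoids $F(-h,Z')$. By Lemma \ref{lem:clock}, $c(q^t)=c(q)\circ\theta$. This vanishes on the invariant part, so $q^t=q$. Thus $c(q)=c(q)\circ\theta$, and $c(q)=0$. This proves (i).

Part (ii) now follows from Proposition \ref{prop:coh}(iii), by induction on $g$. For (iii), note that $H^0_c(M\setminus x_0)=0$. The same induction shows that the restrictions of $w$ and $w'$ to $\G(M\setminus x_0)$ are homotopic. Lift this homotopy to $\G(M)$, starting at $w'$, and replace $w'$ by the other end.
\end{proof}

\section{Feynman rules and finite-dimensional models}\label{sec:feyn}

\subsection{Targets and the master equation}
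For a graded space $E$, write $\Fun(E)=\prod_m(\Sym^mE)^*$. An element $\eta$ of $E\otimes E$ or $\Sym^2E$ acts on $\Fun(E)$ as a second order operator $\dd_\eta$ with constant coefficients. If $E$ is a complex, $Q_0$ denotes the induced differential on $\Fun(E)$, and $[Q_0,\dd_\eta]=\dd_{d\eta}$. A term $\hbar^gf$, with $f$ of polynomial degree $m$, has \emph{order} $2g+m$.

\begin{definition}
A \emph{target} consists of a finite-dimensional graded space $\V$, a tensor $\pi\in\V\otimes\V$ of degree $1-n$, and an at least cubic function $\Theta\in\Fun(\V)$ of degree $n$. Let $\pi_{ij}$ be the operator on $\Fun(\V)^{\otimes k}$ in which the two factors of $\pi$ differentiate the $i$-th and the $j$-th function. We require that multiplication sends $\pi_{12}(\Theta\otimes\Theta)$ to zero; this is the equation $\{\Theta,\Theta\}=0$. For even $n$ we also require $\pi_{11}\Theta=0$.

The target is \emph{split} if $\V=V\oplus V^*[n-1]$ and $\pi\in V^*[n-1]\otimes V$ is the canonical element.
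\end{definition}

\begin{example}
Let $n=3$ and let $\g$ be a Lie algebra with an invariant scalar product. Then $BF+B^3$ theory is the split target with $V=\g[1]$ and $\Theta=\frac12\langle B,[A,A]\rangle+\frac\Lambda6\langle B,[B,B]\rangle$. Chern--Simons theory has $\V=\g[1]$ and $\Theta=\frac16\langle A,[A,A]\rangle$, with $\pi$ half the inverse scalar product. If $\g$ is a sum of two isotropic subspaces, which need not be subalgebras, this $\Theta$ also defines a split target.
\end{example}

Put $\E=\Omega(M)\otimes\V$. Let $\Phi$ be the algebra map which substitutes the universal field into a function on $\V$, producing an $\Omega(M)$-valued function on $\E$. Its image is killed by the sum of $Q_0$ and the de Rham differential. For a form $R$ on $M^2$ we have $R\pi\in\E\otimes\E$, and the chain rule gives
\begin{equation}\label{chain}
\dd_{R\pi}\circ\Phi^{\otimes k}=\Phi^{\otimes k}\circ\sum_{i,j}R_{ij}\pi_{ij}.
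\end{equation}
Define a $\G$-valued function on $\E$ of degree zero,
$$\cZ=\sum_{k\geq0}\frac{1}{k!\,\hbar^k}\,\Phi^{\otimes k}\Big(e^{\hbar\sum_{i,j}p_{ij}\pi_{ij}}\,(s_1\Theta\otimes\cdots\otimes s_k\Theta)\Big).$$
For even $n$ it contains no tadpoles, since $\pi_{11}\Theta=0$. For a renormalized integral $w$ we have $w(\cZ)=e^{I/\hbar}$, where $I=I(P,w)$ is the sum over connected graphs weighted by $\hbar^{\mathrm{loops}}$. A term of $I$ of order $N$ comes from graphs with at most $N-2$ vertices. So $I\in\Fun(\E)[[\hbar]]$ is well defined and has order $\geq3$.

\begin{proposition}\label{prop:QME}
One has $(Q_0-\hbar\,\dd_{K\pi})\,e^{I/\hbar}=0$. In families the same holds with the differential of $\Omega_m$ added.
\end{proposition}

\begin{proof}
By \eqref{chain}, $(d_0+Q_0)\cZ=\hbar\,\dd_{K\pi}\cZ$. Applying $c_{ij}$ to $\cZ$ brings down $\hbar\pi_{ij}$ and multiplies the $i$-th and $j$-th factors. By the Leibniz rule, this multiplication intertwines the exponentials for $k$ and for $k-1$ vertices. The result is a sum over graphs in which one vertex carries $\{\Theta,\Theta\}=0$. Hence $(d+Q_0)\cZ=\hbar\,\dd_{K\pi}\cZ$. Now apply $w$.
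\end{proof}

\subsection{Finite-dimensional models and BV pushforwards}
Let $\F$ be a finite-dimensional complex with a cocycle $\kk\in\Sym^2\F$ of degree $1$, and put $\Delta=-\dd_\kk$. We consider solutions $J$ of order $\geq3$ of the master equation
\begin{equation}\label{QME}
(Q_0+\hbar\Delta)\,e^{J/\hbar}=0.
\end{equation}
A \emph{canonical transformation} is a solution over $\Omega_1$, and its $d\tau$-component is the \emph{generator}; cf.\ \cite[Remark 8.8]{CMR}. Solutions related in this way are called \emph{equivalent}. The equivalence classes are the orbits of the pro-unipotent group obtained by exponentiating the generators.

A \emph{realization} of $(\F,\kk)$ is a chain map $\iota:\F\to\E$ together with an element $\eta\in\Sym^2\E$ such that $\iota(\kk)=K\pi+d\eta$. By Proposition \ref{prop:QME},
$$e^{I_\F/\hbar}=\iota^*\,e^{\hbar\dd_\eta}\,e^{I/\hbar}$$
defines a solution $I_\F$ of \eqref{QME}.

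Let $i:\F'\to\F$ be a quasi-isomorphism with $i(\kk')=\kk+d\eta'$. The \emph{BV pushforward} from $\F$ to $\F'$ is the operator $i^*e^{\hbar\dd_{\eta'}}$. When $\kk$ and $\kk'$ are non-degenerate and $\eta'$ is the propagator of a gauge fixing, this is Wick's formula for the fiber BV integral divided by the free Gaussian integral.\footnote{The free integral is that of abelian $BF$ theory. It is computed in \cite[Section 5]{CMR} and supplies the Reidemeister torsion factor.} The pushforward takes $I_\F$ to the solution $I_{\F'}$ given by the realization $(\iota i,\eta+\iota(\eta'))$.

\begin{lemma}\label{lem:compare}
Let $\kk$ be non-degenerate on cohomology and let $\iota$ be a quasi-isomorphism. Then, up to equivalence, $I_\F$ depends only on the class $q\in\cQ(M)$ of $(P,w)$ and on the map induced by $\iota$ in cohomology.
\end{lemma}

\begin{proof}
Join two choices of $(P,w,\iota)$ by a homotopy. The cocycle $\iota(\kk)-K\pi$ over $\Omega_1$ equals $d\eta$ at $\tau=0$, so $\eta$ extends to a primitive over $\Omega_1$. This gives a canonical transformation.

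It remains to change $\eta$ by a cocycle $z$. By the hypotheses, $z=\iota(\xi\cdot\kk)+d\ell$ for a closed endomorphism $\xi$ of $\F$ of degree $-1$. The family $\eta+d(\tau\ell)$ accounts for the second term. For the first, regard $\xi$ as a linear vector field. Then $[Q_0+\hbar\Delta,\xi]=\pm\hbar\,\dd_{\xi\cdot\kk}$. Hence $e^{J_\tau/\hbar}=e^{\tau\hbar\dd_{\xi\cdot\kk}}e^{I_\F/\hbar}$ is a canonical transformation with generator $\pm\xi J_\tau$.
\end{proof}

\begin{proposition}\label{prop:const}
In the setting of Lemma \ref{lem:compare}, let $n=3$ and let all coordinates on $\V$ have positive degree. Then the solutions $I_\F$ given by two normalized classes are equivalent up to an additive constant.
\end{proposition}

\begin{proof}
First work modulo terms of order greater than a fixed $N$. Choose compact contractible neighborhoods $E_0\subset E_1\subset\cdots$ of a point $x_0$, each in the interior of the next. Say that a function on $\E$ \emph{lives on} $E_j$ if it depends only on the germs of the fields along $E_j$.

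Take $w,w'$ as in Theorem \ref{thm:int}(iii). Using $T_R$, make the support of $P$ very close to $D$; how close depends only on $N$ and the $E_j$. By Lemma \ref{lem:free}(a), the vertices of each contributing graph then lie close together. Hence $I'-I$ lives on $E_0$, where $I'=I(P,w')$.

List the terms $\hbar^gf$ with $f$ of polynomial degree $m>0$ lexicographically by $(2g+m,g)$. Suppose $I'-I$ lives on $E_j$, and let $u$ be its first such term. The master equations give $Q_0u=0$. The functions of polynomial degree $m$ living on $E_j$ have cohomology $\Sym^m\V^*$, which vanishes in degree zero. So $u=Q_0r$, with $r$ living on $E_j$.

The canonical transformation of $I'$ generated by $-r$ removes $u$ and otherwise changes only later terms and constants. Since $I$ and $K$ have short range, $\{I,r\}$ lives on $E_{j+1}$, and so does the new difference. After finitely many steps $I'-I$ is constant. Applying $\iota^*e^{\hbar\dd_\eta}$ and Lemma \ref{lem:compare} proves the claim modulo order $>N$.

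Now let $N$ vary. As $\F$ is finite-dimensional, the truncated transformations relating the two solutions modulo constants form a non-empty coset of a unipotent algebraic group. The images of these cosets in any fixed truncation stabilize, for dimension reasons. So their inverse limit is non-empty.
\end{proof}

\section{Cellular AKSZ theory, I: split targets}\label{sec:split}

\subsection{Propagators adapted to a cellular decomposition}
Let $\lambda_e$ be the barycentric coordinate of the barycenter of the cell $e$ in the barycentric subdivision of $X$. For $x\in M$, the cells at which $\lambda_e(x)$ is maximal form a chain. Let $\rho^-(x)$ be the smallest and $\rho^+(x)$ the largest of them. The sets
$$N_e=\{\rho^+\leq e\},\qquad N^\vee_e=\{\rho^-\geq e\},\qquad O_X=\{(x,y):\rho^+(x)\leq\rho^-(y)\}$$
are open. Scaling down the coordinates $\lambda_f$ with $f\not\leq e$ retracts $N_e$ onto $\bar e$. Likewise $N_e^\vee$ retracts onto the closed dual cell. So both sets are contractible. The fiber of $O_X$ over $y$ is $N_{\rho^-(y)}$, and therefore $\int_x$ gives an isomorphism
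\begin{equation}\label{OX}
H_c^\bt(O_X\cap(M\times U))\cong H_c^{\bt-n}(U)\qquad\text{for open }U\subset M.
\end{equation}

Put $F_X=M^2\setminus O_X$ and $h=\sum_e\dim(e)\,\lambda_e$. Let $Z$ be the disjoint union of the cones $Z_e=\{\lambda_e\geq\frac23\}$. Then $(h,Z)$ is a clock. For $t>0$ one has $\rho^+(\phi^h_ty)\leq\rho^-(y)$. Hence the flow $\phi^h_t$ satisfies \eqref{push} for $F_X$, and also for $F_X\cup F(h,Z)$.

Regard a cell $e\in C_\bt(X)[-n]$ as having degree $n-\dim e$. Consider chain maps
$$\chi:C^\bt(X)\to\Omega(M),\qquad\chi^\vee:C_\bt(X)[-n]\to\Omega(M)$$
whose values on basis elements satisfy $\chi_e\in\Omega_c(N^\vee_e)$ and $\chi^\vee_e\in\Omega_c(N_e)$. We require $\int\chi_e=1$ for positively oriented $n$-cells and $\int\chi_v^\vee=1$ for vertices. Let $\kappa\in C_\bt(X)[-n]\otimes C^\bt(X)$ be the canonical cocycle, and put
$$K_X=(\chi^\vee\otimes\chi)\kappa=\sum_e\pm\chi^\vee_e(x)\,\chi_e(y)\ \in\Omega^n_c(O_X).$$
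We call $(\chi,\chi^\vee,P)$ \emph{adapted} to $X$ if the propagator $P$ avoids $F_X$ and has $K=K_X$.

\begin{lemma}\label{lem:adapt}
Adapted triples exist, and any two are joined by a family of adapted triples. Integration over cells is a left inverse of $\chi$. In cohomology, $\chi$ induces the identity and $\chi^\vee$ induces Poincar\'e duality.
\end{lemma}

\begin{proof}
The kernels of $\int$ on $\Omega_c(N_e)$ and $\Omega_c(N_e^\vee)$ are acyclic. So $\chi^\vee$ is constructed by ascending induction on $\dim e$, and $\chi$ by descending induction. The same inductions give chain homotopies, with the same supports, between any two choices.

The set $N_e^\vee$ meets $\bar f$ only if $e\leq f$. So $\chi$ followed by integration over cells is a chain map which is diagonal in the cellular basis. As $X$ is connected, it is a scalar, and the $n$-cells show that the scalar is $1$. In particular, $\int_xK_X=\sum_v\chi_v=1$.

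Take any propagator $P^0$ avoiding $F_X$. By \eqref{OX}, $K_X-K^0=dR$ with $R\in\Omega_c(O_X)$. Then $P=P^0+R$ is adapted. Thus $K_X$ represents the diagonal, which identifies $\chi^\vee$ in cohomology.

Given two triples, join the maps $\chi,\chi^\vee$ using the chain homotopies, and join the propagators by a family avoiding $F_X$. The difference $K_X-K$ is then a cocycle in $\Omega_1\otimes\Omega_c(O_X)$ vanishing at both ends. Since $H^{n-1}_c(O_X)=0$, it has a primitive vanishing at both ends. Add this primitive to the family.
\end{proof}

\subsection{The cellular action}
Fix a split target. The space $\F_X$ of Section \ref{sec:main} carries the canonical element $\kk=\kappa\pi$. The corresponding operator is the BV Laplacian $\Delta_X=\sum_e\Delta_e$, with $\Delta_e=\pm\langle\frac{\dd}{\dd B_e},\frac{\dd}{\dd A_e}\rangle$, and $Q_0$ is generated by the free action $\langle B,dA\rangle$. An adapted triple gives the realization $\iota=\chi\oplus\chi^\vee$, $\eta=0$. For a renormalized integral $w$ we set
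$$S_X=\langle B,dA\rangle+\iota^*I(P,w).$$

\begin{theorem}\label{thm:main}
Let $X$ be a cellular decomposition of $M$, and let $q$ be an element of the non-empty set $\cQ(M)$. Choose an adapted triple and a renormalized integral $w$ of class $q$. Then for every split target the following hold.
\begin{enumerate}[(a)]
\item The quantum master equation $\Delta_Xe^{S_X/\hbar}=0$ is satisfied.
\item The action has the form \eqref{S}. Its structure constants are rational, do not depend on the target, and obey the placement rule.
\item The graphs with one vertex and no edges add up to the AKSZ interaction $\int_M\Theta\big(\sum_e\chi_eA_e,\sum_e\chi^\vee_eB_e\big)$.
\item Other choices with the same $q$ change $S_X$ by canonical transformations whose generators are also sums over graphs obeying the placement rule.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\cQ(M)$ is non-empty by Theorem \ref{thm:int}. Part (a) is equation \eqref{QME}, since conjugating $\hbar\Delta_X$ by $e^{\langle B,dA\rangle/\hbar}$ gives $Q_0+\hbar\Delta_X$. Part (c) is relation (R2).

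Expanding $\cZ$ gives \eqref{S}. Up to sign, $C_{\Gamma,\mathbf e}$ is the value of $w$ on $\Gamma$, where an incoming leg labelled $e$ at the vertex $i$ is replaced by the factor $\chi_e(x_i)$, and an outgoing leg labelled $f$ by $\chi^\vee_f(x_i)$. Suppose this value is non-zero. By Lemma \ref{lem:free}(a), there is a point $x\in M^k$ in the support of the decoration such that every edge $i\to j$ has $x_i=x_j$ or $(x_i,x_j)\in O_X$. In both cases $\rho^-(x_i)\leq\rho^-(x_j)$. For the legs at $i$ we have $e\leq\rho^-(x_i)\leq f$. So the labels $\rho^-(x_i)$ satisfy the placement rule. This proves (b).

For (d), join the two triples as in Lemma \ref{lem:adapt} and lift this family starting at $w$. Its end has class $q$, so it is homotopic to the second integral with the propagator fixed. Apply (a) and (b) to these two families.
\end{proof}

\subsection{Cellular aggregations, BV pushforward to cohomology}
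Let $Y$ be a subdivision of $X$. A retraction of $C^\bt(Y)$ onto $C^\bt(X)$ inducing the identity of $H^\bt(M)$ defines, together with its transpose, a BV pushforward from $\F_Y$ to $\F_X$. Likewise, a retraction onto cohomology defines a pushforward to $H^\bt(M)\otimes\V$. The image of $e^{S_X/\hbar}$ under the latter is the \emph{partition function}.

\begin{theorem}\label{thm:subdiv}\leavevmode
\begin{enumerate}[(i)]
\item For fixed $q$, the pushforward of $S_Y$ is equivalent to $S_X$. Up to equivalence, the partition function depends only on $M$, $q$ and the target.
\item For $n\geq4$ and normalized $q$, the action $S_X$ is unique up to equivalence, and the equivalence class of the partition function is an invariant of the oriented PL manifold $M$.
\item For $n=3$ and a target with coordinates of positive degree, (ii) holds up to an additive constant in the action.
\end{enumerate}
\end{theorem}

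\begin{proof}
The pushforward of $S_Y$ and the action $S_X$ come from two realizations of $\F_X$. By Lemma \ref{lem:adapt}, these induce the same isomorphism in cohomology. So Lemma \ref{lem:compare} applies. The same argument works for $\F=H^\bt(M)\otimes\V$. This proves (i). Parts (ii) and (iii) follow from Theorem \ref{thm:int}(ii) and Proposition \ref{prop:const}, because by Lemma \ref{lem:clock} the normalization involves no choices.
\end{proof}

\subsection{Standard structure constants}
Give the set of cells the path metric in which distinct comparable cells are at distance $1$. By a \emph{ball} we mean the subcomplex generated by a metric ball, together with its center and the orientations of its $n$-cells.

\begin{proposition}\label{prop:local}
There is a number $r$, depending only on $n$, and a choice of adapted triples and of integrals of normalized class for all $X$, with the following property. If $\Gamma$ has $k$ vertices and $e$ labels one of its legs, then $C_{\Gamma,\mathbf e}$ depends only on $\Gamma$ and on the isomorphism type of the labelled ball of radius $k+r$ around $e$.
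\end{proposition}

\begin{proof}
Let $U_e=\{\lambda_e>0\}$. Call data attached to all $X$ \emph{standard} if, for some fixed radius, their restrictions over $U_e$ are respected by all isomorphisms between balls of that radius around cells $e$. In standard non-empty affine spaces attached to cells one can choose standard points: choose a point for each isomorphism type of ball, and average it over the finite automorphism group. In this way we make $\chi$ and $\chi^\vee$ standard.

Let $U_{\leq i}$ be the union of the $U_e$ with $\dim e\leq i$. Then $U_{\leq i}\setminus U_{\leq i-1}$ is the disjoint union of the sets $Y_e=U_e\setminus U_{\leq i-1}$ with $\dim e=i$.

\emph{The propagator.} Let $\N(U)$ be the kernel of the quasi-isomorphism of Lemma \ref{lem:flow} for $F=F_X\cup F(h,Z)$. It is acyclic for every $U$. We claim that a standard cocycle of $\N(M)$ has a standard primitive. If the cocycle lies in $\N(U_{\leq i})$, its image in
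$$\N(U_{\leq i})/\N(U_{\leq i-1})=\bigoplus_{\dim e=i}\N(U_e)/\N(U_e\setminus Y_e)$$
is exact. Subtracting $\sum db_e$, with standard $b_e\in\N(U_e)$, we lower $i$. After $n+1$ steps the claim follows.

Choose standard pairs $z_e$ avoiding $F$ whose fiber integral is $1$ near $\overline{U}_e$, and put $z=\sum_e\lambda_e(y)z_e$. Correcting $z$ by a standard primitive of $dz\in\N(M)$ gives a standard propagator $P^0$ avoiding $F$. By \eqref{OX}, the same argument gives a standard $R\in\Omega_c(O_X)$ with $dR=K_X-K^0$. Put $P=P^0+R$.

\emph{The integral.} We construct $w^0$ for $P^0$ stage by stage. Within each stage we extend it successively over $U_{\leq0},\dots,U_{\leq n}$. At one loop we require it to vanish on $\W^+(M\setminus Z)$; by the proof of Theorem \ref{thm:int}, its class is then normalized.

Each step splits into independent affine problems, one for each cell $e$: to extend from $\tC(U_e\setminus Y_e)$ to $\tC(U_e)$. For trees and for $g\geq2$ these are solvable by Proposition \ref{prop:coh}. For $g=1$ the obstruction is a functional on $H^{-1}(\W^+(Y_e\cap Z))$. The set $Y_e\cap Z$ consists of the compact cone $Y_e\cap Z_e$ and of the sets $Y_e\cap Z_f$ with $f>e$. Each of the latter is a product with the half-open interval $\frac23\leq\lambda_f<1$. So $H^p_c(Y_e\cap Z)=0$ for $p>0$, and the obstruction vanishes.

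The problem for $e$ involves only the restriction of $P^0$ to $U_e\times U_e$ and the values already found on $\G(U_e)$. So the required radius grows with $\dim e$ but not with the stage, and $w^0$ can be chosen standard. Put $w=w^0T_R$.

Finally, by the proof of the placement rule, $C_{\Gamma,\mathbf e}$ is the value of $w$ on an element of $\G(U)$, where $U$ is the union of the $U_f$ with $f$ within distance $k$ of $e$. By Lemma \ref{lem:free}, the subalgebras $\G(U_f)$ generate $\G(U)$. The statement follows.
\end{proof}

For $n=3$, the normalized class produced by this rule may depend on $X$. Theorem \ref{thm:subdiv}(iii) applies regardless.

\subsection{Comparison with cellular $BF$ theory}

\begin{proposition}\label{prop:BF}
Let $\g$ be unimodular, $V=\g[1]$ and $\Theta=\frac12\langle B,[A,A]\rangle$. For normalized $q$, the action $S_X$ is equivalent to the action of Section \ref{sec:CMR}.
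\end{proposition}

\begin{proof}
The only graphs occurring in $\cZ$ have no tadpoles and at most one outgoing edge at each vertex. Such graphs span a dg subalgebra $\G_{BF}$, generated by rooted trees and by wheels with trees attached. So $S_X=S^{(0)}+\hbar S^{(1)}$. By Theorem \ref{thm:main}(d), we may take $P=P^0+R$ and $w=w^0T_R$, where $P^0$ avoids $F_X\cup F(h,Z)$ and $R\in\Omega_c(O_X)$.

In the one-loop complex $\tC(M)$ of $\G_{BF}$ for $P^0$, let $E$ be spanned by the graphs whose decoration is supported in $M\setminus Z$ in every wheel variable. As in \eqref{wheels}, cutting a wheel edge of such a graph, or deleting it by (R1), gives zero. So $E$ is a subcomplex and contains no non-zero constants. The inclusion $\W(M\setminus Z)\subset E$ is a quasi-isomorphism, by the spectral sequence of Proposition \ref{prop:coh} and the first paragraph of the proof of Lemma \ref{lem:GC} (with the new edge directed towards the wheel). Since $q$ is normalized, $w^0$ vanishes on $H^0(E)$. After a homotopy of $w^0|_{\G_{BF}}$, we may therefore assume that $w^0|_E=0$.

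Consider the disjoint open sets $N_e\cap N_e^\vee\supset Z_e$, which we call handles. Suppose every step of a closed cycle of points is either constant or in $O_X$, and at least one step is in $O_X$. Then the cycle lies in a single handle. Together with $w^0|_E=0$, this shows that the weight of a one-loop graph, as a functional of its decoration, is supported where the wheel lies in a single handle. This remains true when wheel edges are replaced by forms supported in $O_X$, such as $R$ or $K_X$.

Thus $S^{(1)}=\sum_e\bar S_e^{(1)}$, according to the handle, and by the proof of the placement rule $\bar S^{(1)}_e$ involves only fields $A_f$ with $f\leq e$. Inserting a cut-off function of a handle at the wheel vertices, we may apply the proof of Proposition \ref{prop:QME} to each handle separately. When both arguments lie in the handle of $e$, only the term $\pm\chi_e^\vee\otimes\chi_e$ of $K_X$ is non-zero. We obtain
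\begin{equation}\label{cellwise}
\{S^{(0)},\bar S^{(1)}_e\}+\Delta_eS^{(0)}=0.
\end{equation}

Let $\bar S^{(0)}_e$ be the part of $S^{(0)}$ containing $B_e$. It too involves only fields $A_f$ with $f\leq e$. So the blocks $\bar S_e=\bar S_e^{(0)}+\hbar\bar S^{(1)}_e$ have the form required in Section \ref{sec:CMR}, and property (a) is clear. Property (c) follows by summing over $e\subset Y$ the equations \eqref{cellwise} and the terms of $\{S^{(0)},S^{(0)}\}=0$ containing $B_e$. For a vertex $v$, degrees leave only the term $\frac12\langle B_v,[A_v,A_v]\rangle$. Its coefficient is $\int\chi_v^\vee\chi_v^2=1$, since $\chi_v=1$ on $N_v$. This is (b). Now apply \cite[Lemma 8.7]{CMR}.
\end{proof}

\section{Cellular AKSZ theory, II: Chern--Simons theory on a single triangulation}\label{sec:CS}

For a target which is not split, all fields have to be cochains of the same complex. We then put Poincar\'e duality into the BV Laplacian, which is allowed to be degenerate on cochains.

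\begin{theorem}\label{thm:CS}
Let $X$ be a triangulation of $M$ and let $q\in\cQ(M)$. There is a rational cocycle $\kappa_X\in C^\bt(X)\otimes C^\bt(X)$ which represents the diagonal and is supported on pairs of simplices with a common vertex. For any target, put $\F=C^\bt(X)\otimes\V$ and $\Delta=-\dd_{\kappa_X\pi}$. There is a solution $I_X$ of $(Q_0+\hbar\Delta)e^{I_X/\hbar}=0$ with the following properties.
\begin{enumerate}[(a)]
\item It is a sum over connected graphs, with rational structure constants independent of the target. The graphs without edges give $\int_M\Theta(\sum_e\chi_eA_e)$.
\item A structure constant vanishes unless the vertices of the graph can be placed at simplices so that each leg is labelled by a face of the simplex of its vertex, and the simplices at the two ends of each edge have a common vertex.
\item If the Poisson bracket of the target is non-degenerate, then $\Delta$ is non-degenerate on cohomology, and Theorem \ref{thm:subdiv} holds for $I_X$.
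\end{enumerate}
In particular, for every quadratic Lie algebra and every triangulated closed oriented $3$-manifold we obtain a simplicial Chern--Simons theory. For normalized $q$, its partition function is a PL invariant up to equivalence and a constant factor.
\end{theorem}

\begin{proof}
Let $O\subset M^2$ be the union of the products $e\times f$ of open simplices having a common vertex. It is an open neighborhood of $D$. Its fiber over $y\in f$ is the union of the open stars of the vertices of $f$, which is contractible. So $\int_x$ identifies $H^n_c(O)$ with $\Q$.

This group is also computed by the cochains of $X\times X$ supported on $O$. Take $\chi$ from Lemma \ref{lem:adapt}. Since $N_e^\vee$ lies in the open star of $e$, the map $\chi\otimes\chi$ sends these cochains into $\Omega_c(O)$, and integration over cells is a left inverse. Hence there is a cocycle $\kappa_X$ supported on $O$ with $\int_x(\chi\otimes\chi)\kappa_X=1$.

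Cut off any propagator to $O$ and add a suitable $R\in\Omega_c(O)$. This gives a propagator $P$ supported in $O$ with $K=(\chi\otimes\chi)\kappa_X$. Choose $w$ of class $q$, and let $I_X$ be given by the realization $\iota=\chi$, $\eta=0$. Parts (a) and (b) follow as in Theorem \ref{thm:main}, placing the vertex $i$ at the open simplex containing $x_i$.

For (c), non-degeneracy on cohomology is Poincar\'e duality. Let $i$ be a chain map from $C^\bt(X)$ to $C^\bt(Y)$, or from $H^\bt(M)$ to $C^\bt(X)$, inducing the identity of $H^\bt(M)$. It preserves the class of the diagonal, so a primitive $\eta'$ defining the BV pushforward exists. Now Lemma \ref{lem:compare}, Theorem \ref{thm:int} and Proposition \ref{prop:const} apply as in the proof of Theorem \ref{thm:subdiv}.
\end{proof}

\end{document}
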